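\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\St}{\mathrm{St}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{The Integrality Gap of Prize-Collecting Steiner Forest is
Strictly Below $1/(1-e^{-1/2})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Integrality Gap of Prize-Collecting Steiner Forest}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the natural cut relaxation of the Prize-Collecting Steiner Forest
problem. Its integrality gap is known to lie between $9/4$ and
$1/(1-e^{-1/2})\approx 2.5415$, where the upper bound dates from 2006 and comes
from threshold rounding. We prove that this upper bound is not tight. The proof
rests on a structural fact: no fractional solution is a worst case for Steiner
forest rounding at two connectivity thresholds in ratio $4:5$ simultaneously.
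\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph with edge costs $c\ge0$, and let
$\{u_i,v_i\}$, $i\in I$, be pairs of nodes with penalties $\pi_i\ge0$. The
\emph{Prize-Collecting Steiner Forest} problem (PCSF) asks for an edge set that
minimizes its own cost plus the penalties of the pairs it leaves disconnected.
Its natural linear relaxation is
\begin{equation}\label{eq:lp}
\min\Big\{c^\top x+\pi^\top z \ \Big|\ x(\delta(S))+z_i\ge1
\text{ if $S$ separates $u_i$ and $v_i$},\ \ x,z\ge0\Big\}.
\end{equation}
The \emph{integrality gap} $\alpha$ is the supremum, over all instances, of the
ratio between the integral optimum and the value of~\eqref{eq:lp}.

With infinite penalties one recovers the Steiner Forest problem, for which the
gap is $2$ by the moat-growing algorithms of Agrawal, Klein, and
Ravi~\cite{AKR} and of Goemans and Williamson~\cite{GW}. Bienstock et
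al.~\cite{BGSW} introduced threshold rounding for prize-collecting problems,
and Goemans (see~\cite{Goe}) improved it by choosing the threshold at random.
In this way Hajiaghayi and Jain~\cite{HJ} obtained
\[
\alpha\le\alpha_0:=\frac{1}{1-e^{-1/2}},
\]
and Sharma, Swamy, and Williamson~\cite{SSW} extended this bound to submodular
penalties. K\"onemann et al.~\cite{KOPRSV} refuted the belief that $\alpha=2$ by
proving $\alpha\ge9/4$. More recently, Ahmadi et al.~\cite{AGHJM} gave a
$2$-approximation algorithm for PCSF. It is analyzed against the integral
optimum and does not bound $\alpha$. To our knowledge, it has remained open
whether $\alpha=\alpha_0$.

\paragraph{Contribution and outlook.}
We answer this question in the negative.

\begin{theorem}\label{thm:main}
Let $\eps:=10^{-9}$. Then
$\displaystyle\alpha\le\frac1{1-e^{-1/2}(4/5)^{\eps}}<\alpha_0-8\cdot10^{-10}$.
\end{theorem}

The improvement is minute, and we do not determine $\alpha$. The point is that
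the classical analysis cannot be tight on any family of instances.

That analysis connects all pairs of fractional connectivity at least $\gamma$,
at cost at most $2c^\top x/\gamma$. Each of these estimates is tight on its own,
and two of them can be tight together. Indeed, take a $3$-edge-connected cubic
graph on $n$ nodes, replace every edge by a path of $q$ unit-cost edges, and set
$x\equiv1/3$, as in the basic gadget of~\cite{KOPRSV}. Then $c^\top x=nq/2$. For
large $n$ and $q$, threshold $1$ costs about $nq$ and threshold $2/3$ costs
about $3nq/2$, so both estimates are met.

This example depends on a divisibility. A set with boundary $b$ that separates
no $1$-connected pair can carry at most $b/2$ of a minimum cut between such a
pair. For $b=2/3$, three such sets carry a cut of value $1$ exactly. For $b=4/5$
three are still needed, although two and a half would suffice fractionally. We
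show that this waste cannot be avoided.

\paragraph{Outline.}
Section~\ref{sec:background} recalls the known results we use.
Section~\ref{sec:runs} states the two-threshold theorem and constructs a family
of moats for each threshold. Section~\ref{sec:compare} compares the two
families, and Section~\ref{sec:bound} derives the theorems.
Section~\ref{sec:conclusion} lists open questions. The lemmas of
Sections~\ref{sec:runs} and~\ref{sec:compare} are proved in the appendix.

\section{Background material}\label{sec:background}

\subsection{Preliminaries from graph theory}

Fix $x\in\mathbb{R}^E_{\ge0}$. We write $\delta(S)$ for the set of edges with
exactly one end in $S$, and call $x(F):=\sum_{e\in F}x_e$ the \emph{weight} of
$F$. Let $\lambda(u,v)$ be the minimum weight of a cut separating $u$ and $v$.
Two nodes are \emph{$\gamma$-connected} if $\lambda(u,v)\ge\gamma$.

In a laminar family $\cW$ with $V\in\cW$, the \emph{core} of $W\in\cW$ is the
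set of nodes for which $W$ is the smallest member containing them.

\begin{lemma}[from~\cite{GH}]\label{lem:gh}
For every $m>0$ there is a laminar family $\cW\ni V$ such that
$x(\delta(W))<m$ for all $W\in\cW$, and any two nodes of the same core are
$m$-connected.
\end{lemma}

To obtain $\cW$, root a Gomory--Hu tree and take $V$ together with the node sets
of the subtrees below the tree edges of value less than $m$.

\subsection{Preliminaries from the literature on the integrality gap}

\begin{definition}
For $\gamma>0$, let $\St(\gamma)$ be the minimum cost of an edge set that
connects all $\gamma$-connected pairs of nodes.
\end{definition}

\begin{theorem}[\cite{AKR,GW}]\label{thm:gw}
$\St(\gamma)\le 2c^\top x/\gamma$.
\end{theorem}

\begin{lemma}[threshold rounding, from~\cite{HJ}]\label{lem:threshold}
Let $g\in(0,1)$. If $\int_g^1\St(\gamma)\,d\gamma\le c^\top x$ for all $G$, $c$,
and $x$, then $\alpha\le1/(1-g)$.
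\end{lemma}

\begin{proof}
Let $(x,z)$ be feasible for~\eqref{eq:lp}. Draw $\gamma$ uniformly from $[g,1]$
and buy an edge set attaining $\St(\gamma)$. Its expected cost is at most
$c^\top x/(1-g)$. Since $\lambda(u_i,v_i)\ge1-z_i$, pair $i$ stays disconnected
with probability at most $z_i/(1-g)$. \qed
\end{proof}

Theorem~\ref{thm:gw} permits $g=e^{-1/2}$, which gives $\alpha_0$.

\section{Growing moats at two thresholds}\label{sec:runs}

Most of the paper is devoted to the following statement.

\begin{theorem}\label{thm:two}
For all $G$, $c$, $x$ and all $a>0$, the inequality
$\St(\gamma)\le(1-\eps)\,2c^\top x/\gamma$ holds for at least one
$\gamma\in\{a,\,4a/5\}$.
\end{theorem}

By scaling $x$ we assume $a=1$. We delete the edges with $x_e=0$, which cannot
decrease $\St$. By continuity we assume that $c$ is positive and rational. Let
$\cW$ be the family of Lemma~\ref{lem:gh} for $m=9/10$, and call its members
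\emph{clusters}. Any two $1$-connected nodes lie in the same core.

\subsection{The two runs}

We use moat growing~\cite{AKR,GW} in its geometric form. Each edge is a segment,
which is gradually covered from its ends and is \emph{complete} once it is fully
covered. The nodes and the covered portions form connected \emph{components}.
The \emph{front} of a component consists of the incomplete edges at its nodes,
counted once for each end in the component. An \emph{active} component advances
along its whole front at unit speed, even on edges with both ends in it.

\emph{Run A} has one phase for each cluster, and a cluster is treated after all
the clusters it contains. In the phase of $W$, a component is active if it
separates two $1$-connected nodes of the core of $W$, and the edges of
$\delta(W)$ are regarded as infinitely long. The phase ends when no component is
active. Let $\tau_W$ be its duration. The length of an edge is
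\[
\ell_e:=c_e+\sum_{W\in\cW:\ e\in\delta(W)}\tau_W .
\]
This is not circular: if $e$ has both ends in $W$, then every cluster in the sum
is treated before $W$. Moreover, the phase of $W$ covers a length of at most
$\tau_W$ on each edge of $\delta(W)$, so it does not complete such an edge under
the lengths $\ell$ either. The phase terminates, because an active component has
a cut of weight at least $1>x(\delta(W))$ and hence an incomplete edge to
another node of $W$. After the last phase, all $1$-connected pairs are
connected.

\emph{Run B} starts afresh with the lengths $\ell$ and has a single phase. A
component is active if its front has weight at least $4/5$. When no component is
active, all $4/5$-connected pairs are connected.

\subsection{Unit steps}

Within a phase, activity changes only when an edge becomes complete. This
happens at most $|E|$ times per run, at rational times. After multiplying $c$ by
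an integer, all costs and all these times are multiples of $2^{14}$. Subdivide
every edge $e$ into $\ell_e$ edges of length $1$ and weight $x_e$, and call the
resulting graph $\Gamma$. From now on, sets and cuts refer to $\Gamma$. An
uncovered subdivision node is an inactive singleton component. A set separating
two nodes $u,v$ of $G$ still has a cut of weight at least $\lambda(u,v)$.

Each phase now consists of unit \emph{steps}, numbered from $0$. The node set of
a component that is active in some step is called a \emph{moat}, or more
precisely an A-moat or a B-moat. The following properties hold in each run.
\begin{enumerate}
\item[(P1)] In its step, a moat $S$ covers exactly the edges of $\delta(S)$,
because advancing fronts meet only at nodes of $\Gamma$. Thus the moats form a
laminar family, and their cuts are pairwise disjoint.
\item[(P2)] There is a forest of covered edges, the \emph{merge forest}, in
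which every component at every integer time induces a connected subtree. It is
built by extending it after each step. A path of this forest has at most two
edges in the cut of any moat.
\item[(P3)] The cut of an A-moat has weight at least $1$, and that of a B-moat
at least $4/5$. In run B, a component that contains a node of $G$ and has a cut
of weight at least $4/5$ is active.
\end{enumerate}

For a cluster $W$, let $\widehat W$ consist of $W$, the subdivision nodes of the
edges inside $W$, and, on each edge $e$ of $G$ leaving $W$, the first
$\sum_{W'\subseteq W:\,e\in\delta(W')}\tau_{W'}$ subdivision nodes from its end
in $W$. These sets form a laminar family with the same inclusions as $\cW$, and
$x(\delta(\widehat W))<9/10$. Every moat of the phase of $W$ lies in
$\widehat W$, together with both ends of each edge in its cut.

Let $D_A$ and $D_B$ be the numbers of A-moats and B-moats, and set
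\begin{equation}\label{eq:L}
\Lambda:=c^\top x,\qquad T:=\sum_{W\in\cW}\tau_W,\qquad
L:=x(E(\Gamma))\le\Lambda+\tfrac9{10}T .
\end{equation}

\begin{lemma}\label{lem:cost}
$\St(1)\le2(D_A-T)$ and $\St(4/5)\le2D_B$.
\end{lemma}

Lengthening the edges thus adds at most $\frac9{10}T$ to the fractional cost,
but saves $2T$ in the first forest. Hence $T$ is small in a nearly worst case.

\section{Comparing the two families of moats}\label{sec:compare}

\subsection{Chains and ownership}

In the phase of $W$, rank the nodes of the core of $W$ by the first time at
which their component contains all nodes $1$-connected to them, breaking ties
arbitrarily. The \emph{leader} of a moat of this phase is its last core node in
this ranking. (A similar device appears in~\cite{KLSZ}.) If $s$ leads a moat, it
also leads its component in all earlier steps of the phase. Therefore the moats
led by $s$ form a \emph{chain}
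\[
S^s_0\subset S^s_1\subset\dots\subset S^s_{n_s-1}=:S^s_* ,
\]
where $S^s_\rho$ is active in step $\rho$. The number $n_s\le\tau_W$ is a
multiple of $2^{14}$, and $\sum_s n_s=D_A$. Some node $s'\notin S^s_*$ is
$1$-connected to $s$. Hence
\begin{equation}\label{eq:sep}
x(\delta(X))\ge1\qquad\text{whenever } s\in X\subseteq S^s_* .
\end{equation}

The edges of $\delta(S^s_\rho)$ are the \emph{$s$-edges of level $\rho$}. Define
$\lev_s(v):=\min\{\rho\mid v\in S^s_\rho\}$ for $v\in S^s_*$, and
$\lev_s(v):=n_s$ otherwise. By (P1), $\lev_s$ changes by $1$ along an $s$-edge
and is constant along any other edge.

For a component $C$ of run B, let $C^+$ be $C$ together with the ends of the
edges of $\delta(C)$ if $C$ is active, and let $C^+:=C$ otherwise.

\begin{definition}
A B-moat $K$ is \emph{caught} by the leader $s$ if $K^+\subseteq S^s_*$. It is
\emph{owned} by $s$ if, in addition, $\delta(K)$ contains an $s$-edge. We write
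$w_s$ for the number of B-moats owned by $s$, and $w_s(X)$ for the number of
those contained in $X$.
\end{definition}

\begin{lemma}\label{lem:own}
A B-moat is owned by at most one leader. Hence $\sum_s w_s\le D_B$.
\end{lemma}

\begin{lemma}\label{lem:span}
Let $C$ be a component of run B at time $t$, and let $s$ be a leader.
\begin{enumerate}
\item[(i)] If $C^+\subseteq S^s_*$, then $\lev_s$ varies by at most $2w_s(C)$
over $C^+$.
\item[(ii)] Otherwise, $n_s-\lev_s(v)\le2w_s(C)+2t+1$ for every $v\in C$.
\end{enumerate}
\end{lemma}

\subsection{Regions}

A component of run B is \emph{light} if its cut has weight less than $9/10$, and
\emph{heavy} otherwise.

\begin{definition}
The \emph{regions} of a leader $s$ are the inclusion-maximal sets among the
light B-moats caught by $s$. The moat $S^s_\rho$ \emph{meets} a region $K$ of
$s$ if some edge of $\delta(S^s_\rho)$ has an end in $K$. An $s$-edge is
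\emph{stray} if it has no end in a region of $s$.
\end{definition}

For an A-moat $S$, let $\sigma(S):=x(\delta(S))-1\ge0$, and let $\sigma$ be the
sum of these values. The next lemma makes the divisibility argument precise.

\begin{lemma}\label{lem:regions}
\begin{enumerate}
\item[(i)] At most $\frac23D_B$ of the A-moats meet three or more regions.
\item[(ii)] If an A-moat $S$ meets at most two regions, then the stray edges of
$\delta(S)$ have weight at least $\frac1{10}-\sigma(S)$.
\end{enumerate}
\end{lemma}

\subsection{Stray edges}

Call $S^s_\rho$ \emph{inner} if $\rho<\frac{15}{16}n_s$. Let $\theta:=2^{-13}$,
and let $R_s$ be the power of two with $R_s\le n_s<2R_s$. An $s$-edge is
\emph{late} if run B covers it in a step $t\ge\theta R_s$. An edge in the cut of
an inner moat $S^s_\rho$ is \emph{lost} if run B covers it in a step
$t<\theta R_s$, by a light moat that is not caught by $s$.

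An $s$-edge covered by a light moat caught by $s$ is not stray. Consequently,
every stray edge in the cut of an inner moat is late, lost, covered by a heavy
B-moat, or never covered in run B. Let $H$ be the weight of all edges covered by
heavy B-moats, and $N$ the weight of all edges never covered in run B.

\begin{lemma}\label{lem:late}
The late edges have total weight at most $\sigma+4H/\theta+\frac{36}5T$.
\end{lemma}

\begin{lemma}\label{lem:lost}
The lost edges have total weight at most $30\,\theta D_B$.
\end{lemma}

\section{Bounding the integrality gap}\label{sec:bound}

\begin{proof}[of Theorem~\ref{thm:two}]
Suppose that the inequality fails for both thresholds. By Lemma~\ref{lem:cost},
\[
D_A-T>(1-\eps)\Lambda,\qquad \tfrac45D_B>(1-\eps)\Lambda .
\]
By (P1) we have $D_A+\sigma\le L$. Together with~\eqref{eq:L}, this gives
$\sigma+T/10<\eps\Lambda$. Hence
\[
\sigma<\eps\Lambda,\qquad T<10\eps\Lambda,\qquad L<(1+9\eps)\Lambda .
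\]
A heavy B-moat $K$ satisfies $x(\delta(K))-\frac45\ge\frac19x(\delta(K))$. By
(P1) and (P3),
\[
N+H/9\le L-\tfrac45D_B<10\eps\Lambda .
\]
Thus $N<10\eps\Lambda$, $H<90\eps\Lambda$, and $D_B\le\frac54L<1.251\Lambda$.

By Lemmas~\ref{lem:late} and~\ref{lem:lost}, the sum of $\sigma$ and the weight
of the stray edges in the cuts of inner moats is at most
\begin{align*}
2\sigma+N+H+\frac{4H}\theta+\frac{36}5T+30\,\theta D_B
&<(174+360\cdot2^{13})\,\eps\Lambda+\frac{30\cdot1.251}{2^{13}}\,\Lambda\\
&<0.008\,\Lambda .
\end{align*}
By Lemma~\ref{lem:regions}(ii), fewer than $0.08\Lambda$ inner moats meet at
most two regions. There are $\frac{15}{16}D_A>0.93\Lambda$ inner moats, so more
than $0.85\Lambda$ of them meet at least three regions. But
Lemma~\ref{lem:regions}(i) allows at most $\frac23D_B<0.84\Lambda$ such moats, a
contradiction. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
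Let $\Delta(\gamma):=2c^\top x/\gamma-\St(\gamma)$, which is nonnegative by
Theorem~\ref{thm:gw}. Theorem~\ref{thm:two} gives
$\Delta(a)+\frac45\Delta(\frac45a)\ge2\eps\,c^\top x/a$ for every $a>0$.
Integrating over $a\in[\frac45,1]$ yields
\[
\int_{16/25}^1\Delta(\gamma)\,d\gamma\ \ge\ 2\eps\ln(5/4)\,c^\top x .
\]
For $g:=e^{-1/2}(4/5)^\eps<16/25$ we obtain
\[
\int_g^1\St(\gamma)\,d\gamma\le
\big(2\ln(1/g)-2\eps\ln(5/4)\big)\,c^\top x=c^\top x ,
\]
and Lemma~\ref{lem:threshold} gives $\alpha\le1/(1-g)$. Finally,
$e^{-1/2}-g>1.35\cdot10^{-10}$ and $(1-e^{-1/2})(1-g)<0.155$, so
$\alpha_0-1/(1-g)>8\cdot10^{-10}$. \qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that $1/(1-e^{-1/2})$ is not the integrality gap of the natural
relaxation of PCSF. Theorem~\ref{thm:two} does not mention penalties, so it may
be useful in other algorithms that round one fractional network at several
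thresholds.

The exact value of $\alpha$ remains open. Our argument loses most in
Lemma~\ref{lem:late}, and it compares only two thresholds at a time. The
subdivided cubic graphs of the introduction show that the hypothesis of
Lemma~\ref{lem:threshold} fails for every $g<5/9$. If it held for $g=5/9$, then
$\alpha=9/4$ would follow.

\appendix
\section{Auxiliary proofs}

\begin{proof}[of Lemma~\ref{lem:cost}]
In either run, let $F$ be a minimal subforest of the merge forest that connects
all required pairs. It is a union of entire subdivided edges of $G$. By (P1),
$|F|=\sum_S|F\cap\delta(S)|$, summed over the moats of the run. By (P2),
contracting the components of any step turns $F$ into a forest. By minimality, a
component that separates no required pair does not have degree $1$ in $F$.

In run B, no inactive component separates a required pair. In each step the
active components therefore have average degree at most $2$, as in~\cite{GW}.
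Hence $\St(4/5)\le|F|\le2D_B$.

In run A, let $k_W:=|F\cap\delta(\widehat W)|$. Consider a step of the phase of
$W$, with $p\ge1$ active components. Every component that intersects
$\widehat W$ is contained in it. An inactive one separates no $1$-connected
pair: pairs in smaller clusters are already connected, pairs in the core of $W$
are excluded by the activity rule, and all other pairs lie outside $W$.

Keep only the edges of $F$ inside $\widehat W$ and contract the components. In
the resulting forest, the active components retain their degrees, which are
positive. An inactive component is a leaf only if it is incident with an edge of
$F\cap\delta(\widehat W)$, so there are at most $k_W$ inactive leaves. The sum
of $\deg-2$ over the non-isolated nodes of a forest with an edge is at most
$-2$. Thus the active components have total degree at most $2p-2+k_W$. Summing
over all steps,
\[
|F|\le2D_A-2T+\sum_Wk_W\tau_W .
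\]
By the definition of $\ell$, the cost of $F$ in $G$ is $|F|-\sum_Wk_W\tau_W$,
and the claim follows. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:own}]
Let $K$ be owned by $s$ and $r$, and let $f\in\delta(K)\cap\delta(S^r_\rho)$.
Both ends of $f$ lie in $K^+\subseteq S^s_*$. So $S^s_*$ intersects $S^r_\rho$
and is not contained in it. By laminarity $S^r_\rho\subseteq S^s_*$, and hence
$r\in S^s_*$. By symmetry, $s\in S^r_*$.

Let $s$ and $r$ lie in the cores of $W$ and $W'$, respectively. Then $r\in W$
and $s\in W'$, which forces $W=W'$. Now each of $s$ and $r$ leads a moat of this
phase that contains the other, so $s=r$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:span}]
We use the following observation. Suppose that a path has at most two edges in
the cut of each B-moat, and that all its edges are covered by B-moats that are
caught by $s$ and contained in a set $X$. Then $\lev_s$ changes by at most
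$2w_s(X)$ along the path. Indeed, it changes only along $s$-edges, and the moats
covering those edges are owned by $s$. Note also that an edge of the merge
forest inside $C$ is covered by a moat $K$ with $K^+\subseteq C$.

(i) Join two nodes of $C^+$ by a path of the merge forest inside $C$, extended
if necessary by an edge of $\delta(C)$ at either end. The observation applies
with $X=C$.

(ii) If $C\subseteq S^s_*$, then some $u\in C$ has a neighbor outside $S^s_*$,
so $\lev_s(u)=n_s-1$. The observation, applied to the path from $v$ to $u$,
gives $n_s-\lev_s(v)\le2w_s(C)+1$.

For $C\not\subseteq S^s_*$ we use induction on $t$. If $t=0$, then $C=\{v\}$ and
$\lev_s(v)=n_s$. If $t>0$, follow the merge forest from $v$ to a node of
$C\setminus S^s_*$. This path visits distinct components $C_1,C_2,\dots$ of time
$t-1$. Let $C_j$ be the first one with $C_j^+\not\subseteq S^s_*$, and let $u$
be the first node of the path in $C_j$. Every edge before $u$, except possibly
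the last, is covered by a moat contained in some $C_i$ with $i<j$, and such a
moat is caught by $s$. Hence
\[
\lev_s(u)\le\lev_s(v)+2\sum_{i<j}w_s(C_i)+1 .
\]
By induction or by the first case, $n_s-\lev_s(u)\le2w_s(C_j)+2(t-1)+1$. Adding
the two inequalities proves the claim. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:regions}]
(i) If $S^s_\rho$ meets the region $K$, then $\lev_s$ takes the values $\rho$
and $\rho+1$ on $K^+$. By Lemma~\ref{lem:span}(i), at most $2w_s(K)$ moats of
the chain of $s$ meet $K$. The regions of $s$ are disjoint, so the total number
of meetings is at most $2\sum_sw_s$. By Lemma~\ref{lem:own}, this is at most
$2D_B$.

(ii) Let $s$ be the leader of $S$, and let $K$ be a region of $s$. Since
$K\subseteq S^s_*$ is light, \eqref{eq:sep} gives $s\notin K$. Thus
\eqref{eq:sep} applies to both $S\setminus K$ and $S\cup K$. Let $h$ be the
weight of the edges of $\delta(S)$ with an end in $K$. The other edges of
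$\delta(S)$ lie in both of these cuts, each edge of $\delta(K)$ lies in exactly
one, and no further edge lies in either. Therefore
\[
2\le x(\delta(S\setminus K))+x(\delta(S\cup K))
=2\big(1+\sigma(S)-h\big)+x(\delta(K)),
\]
so $h\le\sigma(S)+9/20$. If $S$ meets at most two regions, its stray edges weigh
at least $1+\sigma(S)-2\sigma(S)-9/10$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:late}]
Fix a power of two $R\ge2^{14}$ and an integer $t$ with
$\theta R/2\le t<\theta R$. Let $\cW_R:=\{W\in\cW\mid\tau_W\ge R\}$. For
$W\in\cW_R$, obtain $W^\circ$ from $\widehat W$ by removing all sets
$\widehat{W'}$ with $W'\in\cW_R$ and $W'\subsetneq W$. The sets $W^\circ$ are
pairwise disjoint.

Let $s$ be a leader with $R_s=R$, lying in the core of $W$. Then $W\in\cW_R$ and
$s\in W^\circ$. Let $U$ be the component of $s$ at time $t$ of run B. For
$\rho<n_s$, set $X:=S^s_\rho\cap U\cap W^\circ$, so that $x(\delta(X))\ge1$
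by~\eqref{eq:sep}. An edge $uv$ with $u\in X$ and $v\notin X$ is of one of three
kinds.
\begin{enumerate}
\item[(a)] $v\in U\setminus S^s_\rho$. The edge lies in $\delta(S^s_\rho)$. It
is not late, because both its ends are in $U$ at time $t$.
\item[(b)] $v\notin U$. The edge lies in $\delta(U)$.
\item[(c)] $v\in(U\cap S^s_\rho)\setminus W^\circ$. The edge lies in
$\delta(\widehat{W'})$ for a maximal $W'\in\cW_R$ properly contained in $W$.
\end{enumerate}
Hence the late edges of $\delta(S^s_\rho)$ weigh at most $\sigma(S^s_\rho)$ plus
the weight of the edges of kinds (b) and (c).

Fix $\rho$ and sum over all leaders with $R_s=R$ and $n_s>\rho$. Their sets $X$
are disjoint, since the moats of one step are disjoint and so are the sets
$W^\circ$. A heavy $U$ is a moat of step $t$ by (P3). So kind (b) with heavy $U$
contributes at most $H_t$, the weight covered by heavy moats in step $t$. A
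light $U$ contains the entire core of $W$, whose nodes are $9/10$-connected.
There is thus at most one light $U$ for each $W$, and these contribute at most
$\frac9{10}|\cW_R|$. Kind (c) also contributes at most $\frac9{10}|\cW_R|$.

Now sum over $\rho<2R$ and average over the $\theta R/2$ choices of $t$. Apart
from the terms $\sigma(S^s_\rho)$, the late edges of the leaders with $R_s=R$
weigh at most
\[
\frac4\theta\sum_{\theta R/2\le t<\theta R}H_t\ +\ \frac{18}5\,R\,|\cW_R| .
\]
The ranges of $t$ are disjoint for different $R$, and
$\sum_RR\,|\cW_R|\le2T$. Summing over $R$ proves the lemma. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:lost}]
Fix a leader $s$ and a step $t<\theta R_s$ of run B. Let $K$ be a moat of this
step that covers a lost $s$-edge. The end $v\in K$ of that edge has
$\lev_s(v)\le\frac{15}{16}n_s$, and $2t+1<2\theta n_s$. Since $K$ is not caught
by $s$, Lemma~\ref{lem:span}(ii) gives
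\[
w_s(K)\ge\Big(\frac1{32}-\theta\Big)n_s>\frac{n_s}{33}.
\]
The moats of step $t$ are disjoint, so at most $33w_s/n_s$ of them cover lost
$s$-edges. Each of these is light, and there are at most $\theta n_s$ steps to
consider. The lost $s$-edges therefore weigh at most
$\frac9{10}\cdot33\,\theta w_s\le30\,\theta w_s$. Summing over $s$ and applying
Lemma~\ref{lem:own} completes the proof. \qed
\end{proof}

\end{document}
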